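\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\tu}{\tilde u}
\newcommand{\E}{\mathcal E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}

\title[Contraction around shocks of arbitrary strength]{Contraction and decay of large solutions around shocks of arbitrary strength to multi-D viscous conservation laws with general flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study planar viscous shocks of a scalar conservation law on $\R\times\T^{n-1}$, with any smooth flux and any shock strength, and determine exactly which of them have the contraction property in relative entropy. If neither end state is both characteristic and a zero of the second derivative of the flux, we construct a uniformly convex entropy whose relative entropy, with no weight, decreases up to a shift for all bounded $L^2$ perturbations. This covers every Lax shock, and so every shock of a strictly convex flux. For all remaining shocks, contraction fails for every entropy, every weight of bounded variation and every shift. As a consequence of the contraction, large bounded perturbations in $L^q$, $1\le q\le2$, tend to zero in $L^2$ up to the shift, at the rate of the one-dimensional heat equation.
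\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge1$, $\T=\R/\mathbb Z$ and $\Omega=\R\times\T^{n-1}$, and write $x=(x_1,x')$. For a smooth flux $F=(f_1,\dots,f_n)$, we study
\begin{equation}\label{eq}
u_t+\dv F(u)=\Delta u,\qquad u(0,x)=u_0(x),\qquad t>0,\ x\in\Omega .
\end{equation}
A planar viscous shock with end states $u_-\ne u_+$ is a solution $\tu(x_1-\sigma t)$ such that
\begin{equation}\label{profile}
\tu'=f_1(\tu)-f_1(u_-)-\sigma(\tu-u_-),\qquad \tu(\pm\infty)=u_\pm,\qquad \sigma=\frac{f_1(u_+)-f_1(u_-)}{u_+-u_-}.
\end{equation}
It exists precisely when the right-hand side of the ODE has the sign of $u_+-u_-$ at all states strictly between $u_-$ and $u_+$. We normalize $\tu(0)=(u_-+u_+)/2$.

Planar shocks are stable under small perturbations by the work of Goodman \cite{G} and Hoff and Zumbrun \cite{HZ}. In one dimension they are stable under large $L^1$ perturbations, without a rate, by Freist\"uhler and Serre \cite{FS}. The $L^2$ theory, which also applies to systems, asks whether a relative entropy decreases in time once the shock is suitably shifted. Leger \cite{L} proved this for inviscid shocks of convex fluxes. For viscous shocks, Kang and Vasseur \cite{KV17} proved $L^2$ contraction for fluxes close to the Burgers flux, and showed that it fails for some convex fluxes; see \cite{KVW,KO24} for several dimensions. With a weight in the relative entropy, which is the method of $a$-contraction with shifts \cite{KV16,KV21}, Kang \cite{K} treated \emph{weak} shocks of strictly convex fluxes of at most exponential growth. Kang and Oh \cite{KO} extended this to $\R\times\T^{n-1}$ and deduced the decay rate $t^{-1/4}$. Their paper is our starting point.

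For strong shocks, contraction has been known only for special fluxes. Blochas and Cheng \cite{BC} showed that, for convex fluxes of superpolynomial growth, the quadratic entropy with a weight of fixed shape fails along a sequence of strong shocks, and they asked what happens for polynomial fluxes. Vasseur, Wang and Zhang \cite{VWZ} obtained a weighted contraction for $f_1=u^p$, $2\le p\le4$, under small $H^1$ perturbations. The characteristic shock of the cubic flux was treated by Huang, Wang and Zhang \cite{HWZ} for small perturbations, and by Kang, Kwon and Shim \cite{KKS} for large perturbations and nearly cubic fluxes. The last two papers also allow an attached rarefaction wave. All of these results on strong shocks are one-dimensional.

In this paper we decide, for every smooth flux and every viscous shock, whether some relative entropy is contractive.

\subsection{Main results}
For a smooth function $\eta$ and a shift $X(t)$, we write
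\[
\eta(u|\tu)=\eta(u)-\eta(\tu)-\eta'(\tu)(u-\tu),\qquad u^X(t,x)=u(t,x_1+\sigma t+X(t),x').
\]
Our only hypothesis on the shock is
\begin{equation}\label{H}\tag{H}
|f_1'(u_-)-\sigma|+|f_1''(u_-)|>0\qquad\text{and}\qquad |f_1'(u_+)-\sigma|+|f_1''(u_+)|>0 .
\end{equation}
It holds for every Lax shock, that is, when $f_1'(u_+)<\sigma<f_1'(u_-)$. Hence it holds for all shocks of a strictly convex flux. It also allows one or both end states to be characteristic, and it holds for all shocks of the cubic flux.

\begin{theorem}\label{main}
Let $\tu$ be a viscous shock satisfying \eqref{H}. There exist a smooth entropy $\eta$ with $\inf_\R\eta''>0$ and a constant $c>0$, depending only on $f_1,u_\pm,n$, such that the following holds.

For every solution of \eqref{eq} with $u_0-\tu\in L^2\cap L^\infty(\Omega)$, there is a shift $X\in C^1([0,\infty))$ with $X(0)=0$ such that
\begin{equation}\label{contraction}
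\int_\Omega\eta(u^X(t)|\tu)\,dx\le\int_\Omega\eta(u_0|\tu)\,dx\qquad\text{for all }t\ge0 .
\end{equation}
More precisely, the left-hand side is locally absolutely continuous in $t$, and for a.e.\ $t>0$,
\begin{equation}\label{dissipation}
\frac d{dt}\int_\Omega\eta(u^X|\tu)\,dx+c\int_\Omega\Big(|\nabla(u^X-\tu)|^2+|\tu'|\,|u^X-\tu|^2\Big)dx+\frac1C|\dot X|^2\le0 .
\end{equation}
Moreover, $|\dot X|\le C\int_\Omega|\tu'|\,|u^X-\tu|\,dx$. The constant $C$ depends in addition on a bound for $\|u_0\|_{L^\infty}$.
\end{theorem}

Compared with \cite[Theorem 1.1]{KO}, this requires no smallness of the shock, no convexity or growth condition on the flux, and no weight, and the shift has bounded speed. In exchange, the entropy is adapted to the shock as well as to the flux.

The hypothesis \eqref{H} is necessary, even if a weight is allowed.

\begin{theorem}\label{necessity}
Let $\tu$ be a viscous shock that violates \eqref{H}. Let $\eta$ be smooth with $\eta''>0$, and let $a:\R\to\R$ be smooth with $\inf a>0$ and $a'\in L^1(\R)$. Then there is an initial datum $u_0$, with $u_0-\tu\in C_c^\infty(\Omega)$ arbitrarily small in $W^{1,\infty}$, such that for all small $t>0$ and all $h\in\R$,
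\[
\int_\Omega a(x_1)\,\eta\big(u(t,x_1+h,x')\,|\,\tu(x_1)\big)\,dx>\int_\Omega a(x_1)\,\eta(u_0|\tu)\,dx .
\]
\end{theorem}

An example is $f_1=u^4-u^3$ with $u_-=1$, $u_+=0$. Theorem \ref{necessity} rules out contraction for such shocks, and makes no claim about their stability.

The next result gives the large-time behavior. Part (iii) with $q=1$ extends \cite[Theorem 1.2]{KO} to all shocks satisfying \eqref{H}.

\begin{theorem}\label{decay}
In the setting of Theorem \ref{main}, the following hold.
\begin{enumerate}[\rm(i)]
\item $\inf_h\|u(t,\cdot+he_1)-\tu\|_{L^2}\le C\|u_0-\tu\|_{L^2}$ for all $t\ge0$, with $C$ independent of $u_0$.
\item $\|u^X(t)-\tu\|_{L^2}+|\dot X(t)|\to0$ as $t\to\infty$.
\item If $u_0-\tu\in L^q$ with $1\le q<2$, then
\[
\|u^X(t)-\tu\|_{L^2}+|\dot X(t)|\le C(1+t)^{-\frac12\left(\frac1q-\frac12\right)},
\]
where $C$ depends on $u_0$ only through bounds for $\|u_0\|_{L^\infty}$ and $\|u_0-\tu\|_{L^q}$. If $q=1$, the shift $X$ is bounded.
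\end{enumerate}
\end{theorem}

For small perturbations, the entropy can be prescribed if a weight is used.

\begin{corollary}\label{prescribed}
Assume \eqref{H}, let $\eta$ and $X$ be as in Theorem \ref{main}, and let $\eta_0$ be any smooth function with $\eta_0''>0$. Put $a=\eta''(\tu)/\eta_0''(\tu)$. If $\|u_0-\tu\|_{L^2}+\|u_0-\tu\|_{L^\infty}$ is small enough, then $\int_\Omega a\,\eta_0(u^X|\tu)\,dx$ is nonincreasing in time.
\end{corollary}

\begin{remark}
With $\eta_0=u^2$, this extends the contraction in \cite{VWZ} to all fluxes and dimensions. It does not conflict with \cite{BC}, where the shape of the weight is fixed before the shock is chosen.
\end{remark}

\subsection{Main ideas of proof}
Normalize the profile so that $U'=g(U)$, with end states $0$ and $1$. In one dimension and for $0<u<1$, the equation has the structure of a gradient flow with mobility $g$, and the usual free energy of such a flow (see \cite{CLSS}) has $\eta''=1/g$. This entropy is singular at the end states, so it gives no $L^2$ theory. We take instead
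\[
\eta''=\frac1{g+\ell},\qquad \ell\ \text{affine, positive and small}.
\]
For this choice the dissipation has an exact expression (Lemma \ref{identity}). Its only error term carries the factor $\phi(1-\phi)$, where $\phi=\eta'(U)'$ is a bump of height about $1$ and of large width $L$.

The main step is a one-dimensional inequality (Proposition \ref{oneD}). At the scale $L$, a function that violates it converges to a step function. The Modica--Mortola trick \cite{M} and an isoperimetric inequality for the measure $\phi\,d\xi$ show that there is a single step, in the correct place. A finer estimate then absorbs the error term. The inequality requires only a very weak penalty on the translation mode. This is what lets the transversal diffusion control the dependence on $x'$, for a shock of any strength. Values of $u$ outside a small neighborhood of $[0,1]$ are controlled by making $\eta''$ large there.

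The shift driven by a linear functional, and the derivation of decay from $L^1$ contraction and interpolation, come from \cite{KV17,KO}. The separate treatment of large values follows the pattern of \cite{KV21,K,KO}. As in \cite{KV17,BC}, we disprove contraction with data on which the shift has no first-order effect. Here such data are obtained by combining a perturbation of the shock layer with one placed far out in the degenerate tail.

\subsection{Organization of paper}
Section \ref{sec:prelim} constructs the entropy near the range of the profile and collects the basic identities. Section \ref{sec:main} defines the shift and reduces Theorem \ref{main} to a functional inequality, which is proved in Section \ref{sec:prop}. Theorem \ref{necessity} is proved in Section \ref{sec:nec}. The appendices contain the proofs of Corollary \ref{prescribed} and Theorem \ref{decay}.

\section{Preliminaries}\label{sec:prelim}

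\subsection{Normalization of the shock}
Put $\xi=x_1-\sigma t$ and replace $u$ by $(u-u_-)/(u_+-u_-)$. The equation becomes
\begin{equation}\label{neq}
u_t+\dv\widehat F(u)=\Delta u
\end{equation}
in the variables $(\xi,x')$, where the first component of $\widehat F$ is
\[
g(s)=\frac{f_1(u_-+s(u_+-u_-))-f_1(u_-)}{u_+-u_-}-\sigma s .
\]
Thus $g(0)=g(1)=0$ and $g>0$ on $(0,1)$. The profile is the increasing solution of $U'=g(U)$, $U(0)=\frac12$, and now $u^X(t,\xi,x')=u(t,\xi+X(t),x')$.

Hypothesis \eqref{H} says that, as $s\to0$,
\begin{equation}\label{orders}
g(s)=c_0s^{k_0}(1+O(s)),\qquad g(1-s)=c_1s^{k_1}(1+O(s)),\qquad c_i>0,\quad k_i\in\{1,2\}.
\end{equation}
We call the half-line $\xi\le0$ a \emph{Lax side} if $k_0=1$ and a \emph{sonic side} if $k_0=2$. The reflection $(\xi,u)\mapsto(-\xi,1-u)$ replaces $g(s)$ by $g(1-s)$ and exchanges the two half-lines. So we state one-sided estimates only for $\xi\le0$.

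We use the following standard facts (see \cite[Chapter 6]{D} and \cite[Section 2]{KO}). If $u_0-U\in L^2\cap L^\infty$, there is a unique bounded solution, it is smooth for $t>0$, and it obeys the maximum principle. Moreover, $u-U\in C([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^1)$. Any two bounded solutions satisfy $\|u(t)-\hat u(t)\|_{L^1}\le\|u_0-\hat u_0\|_{L^1}$.

\subsection{Relative entropy method}
Given a smooth $\eta$ with $\eta''>0$ and a bounded $u$ with $u-U\in H^1(\Omega)$, set
\[
v=u-U,\qquad w=\eta'(u)-\eta'(U),\qquad \phi=\eta''(U)U',
\]
\[
Y(u)=\int_\Omega\phi\,v,\qquad D(u)=\int_\Omega\big(\nabla w\cdot\nabla u-w_\xi\,g(u)\big).
\]
For a.e.\ $x'$, the function $u(\cdot,x')$ goes from $0$ to $1$. Hence
\begin{equation}\label{Dalt}
D(u)=\int_\Omega\eta''(u)|\nabla u|^2-\int_\Omega\phi\,(u_\xi-g(u))-\int_0^1\eta''g\,ds .
\end{equation}

\begin{lemma}\label{evolution}
Let $u$ solve \eqref{neq} with $u_0-U\in L^2\cap L^\infty$, and let $X\in C^1$. Then $\int_\Omega\eta(u^X|U)$ is locally absolutely continuous, and
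\[
\frac d{dt}\int_\Omega\eta(u^X|U)=\dot X\,Y(u^X)-D(u^X)\qquad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Test $u^X_t=\dot Xu^X_\xi-\dv\widehat F(u^X)+\Delta u^X$ with $\eta'(u^X)-\eta'(U)\in L^2_{loc}H^1$. The identity $wu_\xi=\partial_\xi\eta(u|U)+\phi v$ gives the first term. The transversal fluxes contribute divergences in $x'$, which integrate to zero. The remaining terms give $-D$.
\end{proof}

\subsection{Construction of the entropy near $[0,1]$}
Assume \eqref{orders}, and let $L$ be a large parameter. For $i=0,1$, put
\[
\delta_i=e^{-c_iL}\quad\text{if }k_i=1,\qquad\qquad \delta_i=\frac{\pi^2}{4c_iL^2}\quad\text{if }k_i=2 .
\]
Define
\[
\ell(s)=\delta_0(1-s)+\delta_1s,\qquad \mu=g+\ell,\qquad \kappa=\frac{\min\{\delta_0,\delta_1\}}L,\qquad I=[-\kappa,1+\kappa].
\]
For large $L$ we have $g\ge-C\kappa$ and $0<\mu\le C$ on $I$, and $|\ell'|\le CL^{-2}$. We require
\begin{equation}\label{entropy}
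\eta''=1/\mu\qquad\text{on }I .
\end{equation}
The entropy will be extended to $\R$ in Section \ref{sec:trunc}. With this choice,
\begin{equation}\label{phi}
\phi=\frac{g(U)}{\mu(U)}\in(0,1),\qquad 1-\phi=\frac{\ell(U)}{\mu(U)},\qquad \phi'=\phi(1-\phi)g'(U)-\ell'\phi^2 .
\end{equation}

In the next lemma, constants are independent of $L$, and $A\asymp B$ means $cB\le A\le CB$.

\begin{lemma}\label{bump}
Let $\xi\le0$. On a Lax side,
\[
\phi\asymp\min\{1,e^{c_0(\xi+L)}\},\qquad 1-\phi\le C\big(e^{-c_0(\xi+L)}+L^{-2}\big).
\]
On a sonic side,
\[
\phi\asymp\frac{L^2}{L^2+\xi^2},\qquad 1-\phi\asymp\frac{1+\xi^2}{L^2+\xi^2},\qquad g(U)+|g'(U)|\le\frac C{1+|\xi|}.
\]
Define $\Phi(z)=\mathbf 1_{|z|<1}$ on a Lax side and $\Phi(z)=(1+\pi^2z^2/4)^{-1}$ on a sonic side. As $L\to\infty$, $\phi(L\,\cdot)\to\Phi$ in $L^1(\R)$ and locally uniformly on the open interval $J=\{\Phi>0\}$.
\end{lemma}

\begin{proof}
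We have $(1-\phi)/\phi=\ell(U)/g(U)$. On a Lax side, $g(U)\asymp U\asymp e^{c_0\xi}$, so this ratio is $\asymp e^{-c_0(\xi+L)}+\delta_1$. On a sonic side, $c_0|\xi|U\to1$ as $\xi\to-\infty$, and $\ell(U)\asymp L^{-2}$. So the ratio is $\asymp(1+\xi^2)/L^2$, and at $\xi=Lz$ it converges to $\pi^2z^2/4$, locally uniformly in $z\le0$. The convergence in $L^1$ follows by dominated convergence.
\end{proof}

In particular, $\int_\R\phi\asymp L$ and $\phi\ge c$ on $[-L/2,L/2]$. Also, $\Phi$ has mass $1$ on each half-line.

If $u$ takes values in $I$, then
\begin{equation}\label{grad}
u_\xi=\mu(u)(w_\xi+\phi),\qquad v_\xi=\mu(u)w_\xi+\phi\big(\mu(u)-\mu(U)\big).
\end{equation}
The reason for choosing $\ell$ affine is the following identity.

\begin{lemma}\label{identity}
Let $n=1$, and let $u:\R\to I$ with $v\in H^1(\R)$. Then
\[
D(u)=E(u)+\int_\R b\,d\xi,\qquad\text{where}\quad E(u)=\int_\R\mu(u)w_\xi^2\,d\xi,\quad b=\phi(1-\phi)\,g(u|U).
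\]
\end{lemma}

\begin{proof}
By \eqref{grad}, $u_\xi-g(u)=\mu(u)w_\xi+\ell(u)-(1-\phi)\mu(u)$. We multiply by $w_\xi$ and integrate. Since $\int\eta''(u)\ell(u)u_\xi=\int_0^1\eta''\ell\,ds=\int\phi\,\ell(U)$, we have
\[
\int w_\xi\,\ell(u)=-\ell'\int\phi v .
\]
By \eqref{grad} and an integration by parts,
\[
-\int(1-\phi)\mu(u)w_\xi=-\int\phi'v+\int\phi(1-\phi)\big(g(u)-g(U)+\ell'v\big).
\]
When we add these and insert $\phi'$ from \eqref{phi}, the terms containing $\ell'$ cancel, and $\int b$ remains.
\end{proof}

\subsection{Poincar\'e type inequalities}
In this subsection $L$ is fixed and constants may depend on it. Let $\nu$ be the probability measure on $\Omega$ proportional to $\phi\,d\xi\,dx'$.

\begin{lemma}\label{poincare}
Let $y$ be bounded with $\nabla y\in L^2(\Omega)$.
\begin{enumerate}[\rm(a)]
\item $\Var_\nu y\le C\|\nabla y\|_{L^2}^2$.
\item Let $\Psi$ be smooth, odd, convex on $[0,\infty)$, and zero on $[-\frac12,\frac12]$. If $|\int y\,d\nu|\le\frac14$, then
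\[
\int_\Omega\phi\,\Psi(y)^2\le\Lambda\|\nabla\Psi(y)\|_{L^2}^2,
\]
where $\Lambda$ is independent of $y$ and $\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y_0(x')$ be the average of $y$ over $|\xi|\le1$. Since $\phi\le C(1+|\xi|)^{-2}$, Hardy's inequality gives $\int\phi(y-y_0)^2\le C\int y_\xi^2$. Now apply the Poincar\'e inequality on $\T^{n-1}$ to $y_0$.

(b) Let $m=\int\Psi(y)\,d\nu$. By (a), it suffices to show that $m^2\le128\Var_\nu\Psi(y)$. We may assume $m>0$, so that $m=\Psi(r)$ for some $r>\frac12$. We claim that, pointwise,
\[
y\ge\tfrac34r-32\,r\,(\Psi(y)-m)^2/m^2 .
\]
This is clear if $y\ge\frac34r$. If $-r\le y<\frac34r$, it follows from $\Psi(y)\le\frac34m$. If $y<-r$, it follows from $\Psi(y)\le-m|y|/r$. Integrating, we get $\frac34-32\Var_\nu\Psi(y)/m^2\le\frac1{4r}\le\frac12$, as required.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

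\subsection{The main proposition}

\begin{prop}\label{mainprop}
Assume \eqref{orders}. There exist a smooth $\eta$ with $\inf\eta''>0$ and a constant $c>0$ with the following property. For every $M\ge1$ there is $K\ge1$ such that, whenever $u-U\in H^1(\Omega)$ and $\|u\|_{L^\infty}\le M$,
\[
D(u)+(K-1)Y(u)^2\ge c\int_\Omega\big(|\nabla v|^2+U'v^2\big).
\]
\end{prop}

\subsection{Definition of the shift and proof of the contraction}
Let $M\ge\max\{1,\|u_0\|_{L^\infty}\}$, and let $K$ be given by Proposition \ref{mainprop}. Define $X$ by
\begin{equation}\label{shift}
\dot X=-K\,Y(u^X)=-K\int_\Omega\big(\phi(\xi-X)\,u(t,\xi,x')-\phi(\xi)\,U(\xi)\big)\,d\xi\,dx',\qquad X(0)=0 .
\end{equation}
The right-hand side is bounded and continuous in $t$. It is Lipschitz in $X$, because $\phi'\in L^1$ and $|u|\le M$. So there is a unique global $C^1$ solution, and $|\dot X|\le C\int U'|u^X-U|$. By Lemma \ref{evolution} and Proposition \ref{mainprop},
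\[
\frac d{dt}\int_\Omega\eta(u^X|U)=-KY^2-D\le-\frac{|\dot X|^2}{K^2}-c\int_\Omega\big(|\nabla(u^X-U)|^2+U'|u^X-U|^2\big).
\]
This is \eqref{dissipation}, and \eqref{contraction} follows. \qed

\section{Proof of Proposition \ref{mainprop}}\label{sec:prop}

\subsection{The one-dimensional estimate}

\begin{prop}\label{oneD}
Let $n=1$. If $L$ is large enough, then every $u:\R\to I$ with $u-U\in H^1(\R)$ satisfies
\[
D(u)+L^{-3/2}Y(u)^2\ge\tfrac14E(u).
\]
\end{prop}

\begin{proof}
Suppose that, along a sequence $L\to\infty$, there are functions $u$ with
\begin{equation}\label{absurd}
D+L^{-3/2}Y^2<\tfrac14E .
\end{equation}
All limits and all $o(\cdot)$ symbols refer to this sequence or a subsequence. Constants are independent of $L$. Note that $|v|\le2$. Writing $b_\pm=\max\{\pm b,0\}$, we put
\[
G=E+\int b_+,\qquad B=\int b_-,\qquad N=\int\phi|v|,\qquad S=G+\frac{N^2}{L^2}.
\]
Thus $D=G-B$.

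\medskip
\noindent\textit{Step 1) We show that $E\to0$ and $N=o(L)$.}
By \eqref{phi},
\[
\int b=\int\phi(1-\phi)g(u)-\int\phi(1-\phi)g(U)-\ell'\int\phi^2v+\int\phi v_\xi .
\]
The first term is at least $-C\kappa L=o(1)$. The second integral is at most $\int_0^1\ell/\mu\,ds=o(1)$. The third term is $O(1/L)$, and the last is at least $\int\phi u_\xi-1$. Moreover, \eqref{grad} gives
\begin{equation}\label{MM}
\mu(u)w_\xi^2=\frac{u_\xi^2}{\mu(u)}-2\phi u_\xi+\phi^2\mu(u)\ge4\phi\,(u_\xi)_- .
\end{equation}
With $V=\int\phi|u_\xi|$, we obtain $D\ge\frac12E+V-1-o(1)$. By \eqref{absurd},
\begin{equation}\label{rough}
\tfrac14E+V+L^{-3/2}Y^2\le1+o(1).
\end{equation}
The equality in \eqref{MM} then gives $\int\phi^2\mu(u)\le E+2V\le C$.

By \eqref{rough} and Lemma \ref{bump}, the functions $z\mapsto u(Lz)$ are bounded in $BV_{loc}(J)$. A subsequence converges in $L^1_{loc}(J)$ to some $u_\infty\in BV_{loc}(J)$ with values in $[0,1]$. Since $\int\phi(Lz)^2\mu(u(Lz))\,dz\le C/L$, we have $g(u_\infty)=0$ a.e. So $u_\infty$ takes only the values $0$ and $1$, and it has locally finitely many jumps. Since $Y=o(L)$, we also have
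\begin{equation}\label{balance}
\int_J\Phi\,u_\infty=\int_J\Phi\,(1-u_\infty)=1 .
\end{equation}

Let $\vartheta(z)=\frac\pi2\big|\int_0^z\Phi\big|$. On a sonic side $\Phi=\cos^2\vartheta$, and on a Lax side $\Phi=1$ in $J$. So $\Phi\ge\cos^2\vartheta$ on $J$. Let $(z_-,z_+)$ be a maximal interval on which $u_\infty$ is constant, with $z_-\le0\le z_+$. By \eqref{balance}, $\vartheta(z_-)+\vartheta(z_+)\le\pi/2$. Each of $z_\pm$ is either a jump of $u_\infty$ or an endpoint of $J$, and at an endpoint $\cos\vartheta=0$. By lower semicontinuity,
\[
\liminf V\ge\sum_{\text{jumps }z}\Phi(z)\ge\cos^2\vartheta(z_-)+\cos^2\vartheta(z_+)\ge1 .
\]
Now \eqref{rough} gives $E\to0$, and \eqref{MM} gives $\int\phi(u_\xi)_-\to0$. Therefore
\begin{equation}\label{mono}
u(\xi)\le u(\xi')+o(1)\qquad\text{uniformly for }-L/2\le\xi\le\xi'\le L/2 .
\end{equation}
Also $u_\infty$ is nondecreasing. By \eqref{balance}, $u_\infty=\mathbf 1_{z>0}$, and so $N=o(L)$.

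\medskip
\noindent\textit{Step 2) Estimates near an end state.}
Taylor's theorem and the bound $g(u)\ge-C\kappa$ give, respectively,
\begin{equation}\label{bminus}
b_-\le C\phi(1-\phi)v^2,\qquad b_-\le C\phi(1-\phi)\big(g(U)+|g'(U)|+\kappa\big).
\end{equation}
The second bound and Lemma \ref{bump} show that $B\le C$. Hence $G=D+B$ and $S$ are bounded. From \eqref{grad} we also have
\begin{equation}\label{ode}
|v_\xi|\le C\sqrt{\mu(u)}\,|w_\xi|+C|v| .
\end{equation}

Until Step 6 we work on $\xi\le0$. Fix a small $\rho>0$, and define $R\ge1$ by $U(-R)=\rho$. We take $\rho$ so small that, on $[-3\rho,3\rho]$, we have $g'\ge c_0/2$ on a Lax side and $g''\ge c_0$ on a sonic side. Constants $C$ are independent of $\rho$. Constants $C_\rho$ and the $o(\cdot)$ terms may depend on it.

On a sonic side, convexity gives
\begin{equation}\label{sonic}
b\ge c\,\phi(1-\phi)v^2\qquad\text{wherever }\xi\le-R\text{ and }u\le3\rho .
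\end{equation}

On a Lax side, let $y$ be $v_+$ or $v_-$. Let $(\alpha,\beta)\subset(-\infty,-R)$ be an interval in which $u\le3\rho$ wherever $y>0$. We claim that
\begin{equation}\label{lax}
\int_\alpha^\beta\phi\,y^2\le C\rho E+Cy(\beta)^2 .
\end{equation}
Put $\omega=(1+e^{-c_0(\xi+L)})^{-1}$, so that $\omega\asymp\phi$ and $\omega'=c_0\omega(1-\omega)$. Where $y>0$, we have $v(\mu(u)-\mu(U))\ge c_0v^2/4$ and $\mu(u)\le C\rho$. So \eqref{grad} gives, a.e.\ in $(\alpha,\beta)$,
\[
(\omega y^2)_\xi\ge\big(\omega'+\tfrac{c_0}2\omega\phi\big)y^2-2\omega y\,\mu(u)|w_\xi|\ge c\,\omega y^2-C\rho\,\mu(u)w_\xi^2 .
\]
Integration proves \eqref{lax}.

Finally, by the definition of $N$, we can choose $\xi_*\in[-L/2,-L/4]$ with
\[
|v(\xi_*)|\le CN/L=o(1).
\]

\medskip
\noindent\textit{Step 3) The outer region.} We show that
\begin{equation}\label{outer}
\int_{-\infty}^{\xi_*}b_-\le C\rho E+C\frac{N^2}{L^2}+o(1)S,\qquad \int_{-\infty}^{\xi_*}\phi|v|\le o(L)\sqrt S .
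\end{equation}
Let $\xi_1=\sup\{\xi<\xi_*:|v(\xi)|\ge\rho\}$, with $\xi_1=-\infty$ if this set is empty, and let $Q=\int_{\xi_1}^{\xi_*}\phi v^2$. On $(\xi_1,\xi_*)$ we have $u\le2\rho$.

On a Lax side, \eqref{lax} gives $Q\le C\rho E+CN^2/L^2$, and $\int_{\xi_1}^{\xi_*}b_-\le CQ$ by \eqref{bminus}. On a sonic side, $1-\phi\ge c$ for $\xi\le\xi_*$. So \eqref{sonic} gives $Q\le CG$, and $b_-=0$ on $(\xi_1,\xi_*)$. In both cases $Q\le CS$, and therefore $\int_{\xi_1}^{\xi_*}\phi|v|\le C\sqrt{LS}$. This proves \eqref{outer} if $\xi_1=-\infty$.

Suppose that $\xi_1$ is finite. On $(-\infty,\xi_*]$ we have $U=o(1)$, hence $v\ge-o(1)$, and so $v(\xi_1)=\rho$. Let $\xi_2\in(\xi_1,\xi_*)$ be the first point at which $v=\rho/2$. Since $-u_\xi\le\mu(u)|w_\xi|$,
\[
\rho/4\le u(\xi_1)-u(\xi_2)\le C\sqrt{E\,(\xi_2-\xi_1)} .
\]
By Lemma \ref{bump}, $\phi\ge c\,\phi(\xi_1)$ on $[\xi_1,\xi_2]$, so $Q\ge c\rho^2\phi(\xi_1)(\xi_2-\xi_1)$. Combining the last two inequalities,
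\[
\phi(\xi_1)\le C_\rho\,ES .
\]
Since $E\to0$, $E\le S$ and $S\le C$, this implies
\begin{equation}\label{exit}
\phi(\xi_1)=o(1),\qquad \phi(\xi_1)\le o(1)S,\qquad \sqrt{\phi(\xi_1)}\le C_\rho S .
\end{equation}
On a Lax side it follows that $\xi_1<-L$, and then $\int_{-\infty}^{\xi_1}\phi\le C\phi(\xi_1)$. On a sonic side,
\[
\int_{-\infty}^{\xi_1}\phi\le CL\sqrt{\phi(\xi_1)},\qquad \int_{-\infty}^{\xi_1}\frac\phi{|\xi|}\le C\phi(\xi_1).
\]
In both cases, \eqref{bminus} and \eqref{exit} give
\[
\int_{-\infty}^{\xi_1}b_-\le C\phi(\xi_1)+C\kappa L\sqrt{\phi(\xi_1)}\le o(1)S,\qquad
\int_{-\infty}^{\xi_1}\phi|v|\le CL\sqrt{\phi(\xi_1)}\le o(L)\sqrt S .
\]
This proves \eqref{outer}.

\medskip
\noindent\textit{Step 4) The inner region.} We show that
\begin{equation}\label{inner}
\int_{\xi_*}^0b_-\le C_\rho L^{-2}(N^2+E).
\end{equation}
Using \eqref{ode} on intervals of length one, we get $|v|\le C(N+\sqrt E)$ on $[\xi_*,0]$. Hence
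\begin{equation}\label{innerL2}
\int_{\xi_*}^0v^2\le C(N^2+E).
\end{equation}
On a Lax side, $1-\phi\le CL^{-2}$ on $[\xi_*,0]$, so \eqref{inner} follows from \eqref{bminus}.

On a sonic side, the same argument applies on $[-R,0]$, where $1-\phi\le C_\rho L^{-2}$. On $[\xi_*,-R]$, by \eqref{sonic}, $b_-$ vanishes outside the set $T=\{\xi\in[\xi_*,-R]:u(\xi)>3\rho\}$. If $\xi\in T$, then \eqref{mono} gives $v\ge\rho$ on $[\xi,-R]$, and so $|\xi|\le R+C_\rho N$. By \eqref{bminus} and Lemma \ref{bump},
\[
b_-\le C|\xi|L^{-2}\le C_\rho(1+N)L^{-2}\qquad\text{on }T .
\]
Since $v\ge\rho$ on $T$, we have $|T|\le C_\rho N$, and also $|T|\le C_\rho(N^2+E)$ by \eqref{innerL2}. Thus $(1+N)|T|\le C_\rho(N^2+E)$, which proves \eqref{inner}.

\medskip
\noindent\textit{Step 5) A one-sided estimate.}
Let $y$ be one of $v_+,v_-$, chosen so that $y(0)=0$. We show that
\begin{equation}\label{oneside}
\int_{\xi_*}^0\phi\,y\le o(L)\sqrt G .
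\end{equation}
By \eqref{ode} and Gronwall's inequality, for each fixed $R'\ge R$,
\begin{equation}\label{local}
\sup_{[-R',0]}y\le C_{R'}\sqrt E=o(1).
\end{equation}
On $[\xi_*,-R]$ we have $u\le3\rho$ wherever $y>0$. If $y=v_-$, this holds because $u<U$ there. If $y=v_+$, it follows from $u(-R)\le\rho+o(1)$ and \eqref{mono}.

On a Lax side, \eqref{lax} and \eqref{local} give $\int_{\xi_*}^0\phi y^2\le C_\rho E$. Hence $\int_{\xi_*}^0\phi y\le C_\rho\sqrt{LE}$, which implies \eqref{oneside}. On a sonic side, \eqref{local}, \eqref{sonic} and the Cauchy--Schwarz inequality give
\[
\int_{\xi_*}^0\phi\,y\le C_{R'}\sqrt E+C\sqrt G\,\Big(\int_{-\infty}^{-R'}\frac\phi{1-\phi}\Big)^{1/2}\le\Big(C_{R'}+\frac{CL}{\sqrt{R'}}\Big)\sqrt G .
\]
Since $R'$ is arbitrary, \eqref{oneside} follows.

\medskip
\noindent\textit{Step 6) Conclusion.}
By reflection, Steps 3--5 also apply on $\xi\ge0$, with the same function $y$. Since $N\le|Y|+2\int\phi y$, the estimates \eqref{outer} and \eqref{oneside} give $N\le|Y|+o(L)\sqrt S$. Recalling the definition of $S$, we obtain
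\[
N^2/L^2\le3Y^2/L^2+o(1)G .
\]
Then \eqref{outer} and \eqref{inner} yield
\[
B\le C\rho E+C_\rho Y^2/L^2+o(1)G .
\]
Choose $\rho$ so that $C\rho\le\frac14$. For large $L$ we get $B\le\frac12G+L^{-3/2}Y^2$. Hence $D+L^{-3/2}Y^2\ge\frac12G\ge\frac12E$, which contradicts \eqref{absurd}.
\end{proof}

\subsection{The transversal directions}
Let $u:\Omega\to I$ with $v\in H^1(\Omega)$. Put
\[
Y_1(x')=\int_\R\phi\,v(\cdot,x')\,d\xi,\qquad E_\perp=\int_\Omega\frac{|\nabla_{x'}u|^2}{\mu(u)}=\int_\Omega\mu(u)|\nabla_{x'}w|^2 .
\]
Applying Proposition \ref{oneD} for a.e.\ $x'$, we get
\[
D(u)\ge\frac14\int_\Omega\mu(u)w_\xi^2+E_\perp-L^{-3/2}\int_{\T^{n-1}}Y_1^2\,dx' .
\]
The mean of $Y_1$ is $Y(u)$. Since $\int_\R\phi^2\le CL$ and $\mu\le C$, the Poincar\'e inequality on the torus gives
\[
\int_{\T^{n-1}}Y_1^2\,dx'\le Y(u)^2+CL\,E_\perp ,
\]
with $C$ independent of $L$. Therefore, for large $L$,
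\begin{equation}\label{multi}
D(u)+Y(u)^2\ge\frac14\int_\Omega\mu(u)|\nabla w|^2 .
\end{equation}

We now fix $L$ so large that \eqref{multi} holds, $\int_\R\phi\ge8$, and $|\int U\,d\nu-\frac12|\le\frac18$. The last condition can be met by Lemma \ref{bump}. From here on, constants may depend on $L$.

Write $v=\lambda w$, where $\lambda$ lies between the minimum and the maximum of $\mu$ on $I$. If $m=\int w\,d\nu$, then
\[
m\int\lambda\,d\nu=\int v\,d\nu-\int\lambda(w-m)\,d\nu .
\]
So Lemma \ref{poincare}(a) gives $\int\phi v^2\le C(\|\nabla w\|_{L^2}^2+Y^2)$. By \eqref{grad}, the same bound holds for $\|\nabla v\|_{L^2}^2$. Together with \eqref{multi}, this gives a constant $c_*>0$ such that
\begin{equation}\label{inside}
D(u)+2Y(u)^2\ge c_*\int_\Omega\big(|\nabla v|^2+\phi v^2\big)\qquad\text{for all $u$ with values in }I .
\end{equation}

\subsection{Truncation of the values outside $I$}\label{sec:trunc}
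Let $\eta$ be any smooth extension of \eqref{entropy} with $\eta''>0$. Let $u$ be bounded with $v\in H^1(\Omega)$. Denote by $\bar s$ the projection of $s\in\R$ onto $I$, and put $\bar v=\bar u-U$ and $u^\sharp=u-\bar u$. By \eqref{Dalt},
\[
D(u)=D(\bar u)+\int_\Omega\eta''(u)|\nabla u^\sharp|^2+\int_\Omega\phi'u^\sharp+\int_\Omega\phi\big(g(u)-g(\bar u)\big).
\]
We have $|\phi'|\le C\phi$ and $Y(\bar u)^2\le2Y(u)^2+C\int\phi|u^\sharp|^2$. So \eqref{inside}, applied to $\bar u$, gives
\begin{equation}\label{split}
D(u)+4Y(u)^2\ge c_*\int_\Omega\big(|\nabla\bar v|^2+\phi\bar v^2\big)+\int_\Omega\eta''(u)|\nabla u^\sharp|^2-\int_\Omega\phi\,\Gamma(u),
\end{equation}
where
\[
\Gamma(s)=C\big(|s-\bar s|+|s-\bar s|^2\big)+|g(s)-g(\bar s)| .
\]
The function $\Gamma$ is continuous, vanishes on $I$, and does not depend on the extension of $\eta$. In particular, $\Gamma<c_*\kappa^2$ on a neighborhood of $I$. We can therefore choose a smooth odd function $\Psi$, convex on $[0,\infty)$ and zero on $[-\frac12-\kappa,\frac12+\kappa]$, such that
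\[
\Psi(s-\tfrac12)^2\ge\Gamma(s)-c_*\kappa^2\qquad\text{for all }s\in\R .
\]
Since $|\bar v|\ge\kappa$ wherever $u\notin I$, it follows that
\begin{equation}\label{Gamma}
\Gamma(u)\le c_*\bar v^2+\Psi(u-\tfrac12)^2 .
\end{equation}

Let $\gamma$ be a smooth function on $\R$, bounded below by a positive constant and equal to $1/\mu$ on $I$. With $\Lambda$ from Lemma \ref{poincare}(b), we define the entropy by
\[
\eta''(s)=\gamma(s)+\Lambda\,\Psi'(s-\tfrac12)^2 .
\]
It satisfies \eqref{entropy}. From \eqref{split} and \eqref{Gamma},
\begin{equation}\label{last}
D(u)+4Y(u)^2\ge c\|\nabla v\|_{L^2}^2+\Lambda\|\nabla\Psi(u-\tfrac12)\|_{L^2}^2-\int_\Omega\phi\,\Psi(u-\tfrac12)^2 .
\end{equation}

\subsection{Conclusion}
Let $\|u\|_{L^\infty}\le M$.

\textit{Case I: $|Y(u)|\le1$.} By the choice of $L$, $|\int(u-\frac12)\,d\nu|\le\frac14$. By Lemma \ref{poincare}(b), the last two terms of \eqref{last} have a nonnegative sum.

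\textit{Case II: $|Y(u)|>1$.} The last integral in \eqref{last} is at most a constant $C_M$, and hence at most $C_MY(u)^2$.

In both cases, $D(u)+(4+C_M)Y(u)^2\ge c\|\nabla v\|_{L^2}^2$. Finally, Lemma \ref{poincare}(a) gives
\[
\int_\Omega U'v^2\le C\int_\Omega\phi v^2\le C\big(\|\nabla v\|_{L^2}^2+Y(u)^2\big).
\]
This proves Proposition \ref{mainprop}. \qed

\section{Proof of Theorem \ref{necessity}}\label{sec:nec}

We use data independent of $x'$, so we may take $n=1$. After a reflection, the failure of \eqref{H} means that
\[
g(s)=c_0s^3+O(s^4)\quad\text{as }s\to0,\qquad c_0\ge0 .
\]
Here $\eta$ is the given entropy, and $\phi=\eta''(U)U'$ as before. For $u_0=U+v$ with $v\in C_c^\infty(\R)$, put
\[
\E(t,h)=\int a(\xi)\,\eta\big(u(t,\xi+h)\,|\,U(\xi)\big)\,d\xi .
\]
Since $u_t\in C([0,\infty);L^2)$, the derivative $\partial_t\E$ is continuous. As in Lemma \ref{evolution}, $\partial_h\E(0,0)=Y_a(v)$ and $\partial_t\E(0,0)=-D_a(v)$, where
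\[
Y_a(v)=\int a\phi v-\int a'\,\eta(U+v|U),\qquad D_a(v)=\int(aw)_\xi\big(v_\xi-g(U+v)+g(U)\big).
\]
Both functionals are additive over perturbations with disjoint supports. We shall find an arbitrarily small $v$ with $Y_a(v)=0$ and $D_a(v)<0$.

\medskip
\noindent\textit{Step 1) A perturbation of the shock layer.}
For $\psi=U'\varphi$ with $\varphi\in C_c^\infty$, we have $D_a(\tau\psi)=\tau^2\mathcal Q+o(\tau^2)$ as $\tau\to0$, where
\[
\mathcal Q=\int U'\,(a\phi\varphi)'\,\varphi' .
\]
The function $a\phi$ is positive and tends to $0$ at $\pm\infty$. So $U'(a\phi)'$ changes sign and is not constant. Choose $\varphi_1\in C_c^\infty$ with $\int U'(a\phi)'\varphi_1'=-1$. Let $\varphi=\varphi_0(\cdot/R)+\epsilon\varphi_1$, where $\varphi_0\in C_c^\infty$ equals $1$ near $0$. For large $R$,
\[
\mathcal Q=-\epsilon+O(\epsilon^2)+O(1/R),
\]
and $\int a\phi\psi\to\int a\phi U'+O(\epsilon)$ as $R\to\infty$. Take $\epsilon>0$ small and then $R$ large, and multiply $\psi$ by a constant. We obtain $\psi\in C_c^\infty$ and $\gamma_0>0$ such that
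\begin{equation}\label{layer}
Y_a(\tau\psi)=\tau+O(\tau^2),\qquad D_a(\tau\psi)=-\gamma_0\tau^2+o(\tau^2).
\end{equation}

\medskip
\noindent\textit{Step 2) A perturbation of the tail.}
Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\chi\not\equiv0$. Fix $A>0$ so large that
\[
A\int\chi^3\,ds\ge\int\big(s^3\chi'^2+3s\chi^2\big)\,ds .
\]
For small $r>0$, let $\zeta_r=-Ar\chi(U/r)$. As $r\to0$, we have $\zeta_r\to0$ in $W^{1,\infty}$ and its support moves to $-\infty$. So the integral of $|a'|$ over that support tends to $0$. Put $\alpha=a(-\infty)\eta''(0)$, and use $s=U/r$ as the variable of integration. Then
\begin{equation}\label{tailY}
Y_a(\zeta_r)=-r^2\Big(\alpha A\int\chi\,ds+o(1)\Big).
\end{equation}
On the support of $v=\zeta_r$, we have $w=O(r)$, $dw/ds=-r\big(A\eta''(0)\chi'+O(r)\big)$, and
\[
v_\xi-g(U+v)+g(U)=-c_0r^3\big(As^3\chi'+(s-A\chi)^3-s^3\big)+O(r^4).
\]
The term containing $a'$ in $D_a$ is therefore $o(r^4)$, and
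\begin{equation}\label{tailD}
\begin{aligned}
\lim_{r\to0}r^{-4}D_a(\zeta_r)&=\alpha c_0A\int\chi'\big(As^3\chi'+(s-A\chi)^3-s^3\big)\,ds\\
&=\alpha c_0A^2\int\big(s^3\chi'^2+3s\chi^2-A\chi^3\big)\,ds\le0 .
\end{aligned}
\end{equation}

By \eqref{layer}, \eqref{tailY} and the intermediate value theorem, there is $\tau_r\asymp r^2$ such that $v=\zeta_r+\tau_r\psi$ satisfies $Y_a(v)=0$. By \eqref{layer} and \eqref{tailD}, $D_a(v)\le-\gamma_0\tau_r^2+o(r^4)<0$ for small $r$.

\medskip
\noindent\textit{Step 3) No shift restores the contraction.}
Let $\E_0(h)=\int a\,\eta(U(\cdot+h)|U)$. Then $\E_0(0)=\E_0'(0)=0$ and $\E_0(h)\ge c\min\{h^2,|h|\}$. We have
\[
\partial_h\E(0,h)=Y_a\big(u_0(\cdot+h)-U\big),
\]
and $a\phi,\,a'\in L^1$. Hence the first two derivatives of $\E(0,\cdot)-\E_0$ are $O(\|v\|_{W^{1,\infty}})$, uniformly in $h$. The first derivative vanishes at $h=0$. So we can fix a small $r$ for which
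\[
\E(0,h)\ge\E(0,0)+\tfrac c2\min\{h^2,|h|\}\qquad\text{for all }h .
\]
Since $D_a(v)<0$, there are $t_0,h_0>0$ with $\partial_t\E>0$ on $[0,t_0]\times[-h_0,h_0]$. Thus $\E(t,h)>\E(0,0)$ for $0<t\le t_0$ and $|h|\le h_0$. For $|h|\ge h_0$, the same inequality holds for all small $t$, uniformly in $h$, because
\[
|\E(t,h)-\E(0,h)|\le C\|u(t)-u_0\|_{L^2}(1+|h|)^{1/2}\qquad\text{for }t\le t_0 .
\]
This proves the theorem in the frame of the shock. Since $h$ is arbitrary, it also holds in the original frame. \qed

\appendix

\section{Proof of Corollary \ref{prescribed}}

We use the normalized variables and put $v=u^X-U$. It solves
\begin{equation}\label{veq}
v_t+\big(\widehat F'(U+v)-\dot Xe_1\big)\cdot\nabla v-\Delta v=\big(\dot X-g'(U+v)+g'(U)\big)U',
\end{equation}
and $|\dot X|\le C\|v\|_{L^\infty}$. Suppose that $\|v(0)\|_{L^2}+\|v(0)\|_{L^\infty}\le\epsilon\le1$. For $t\le1$, the maximum principle and Gronwall's inequality give $\|v\|_{L^\infty}\le C\epsilon$. For $t\ge1$, parabolic regularity gives $\|\nabla v\|_{L^\infty}\le C$, and \eqref{contraction} gives $\|v\|_{L^2}\le C\epsilon$. By interpolation, $\|v\|_{L^\infty}\le C\epsilon^{2/(n+2)}$ for all $t\ge0$.

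The function
\[
\Theta(U,v)=\frac{\eta''(U)}{\eta_0''(U)}\,\eta_0(U+v|U)-\eta(U+v|U)
\]
is smooth and vanishes to third order at $v=0$. Multiply \eqref{veq} by $\partial_v\Theta$ and integrate. The transport term is a divergence up to an error $O(|v|^3U')$. After an integration by parts, the diffusion term is $O(|v||\nabla v|^2+v^2|v_\xi|U')$. The right-hand side contributes $O((|\dot X|+|v|)v^2U')$. Therefore
\[
\Big|\frac d{dt}\int_\Omega\Theta(U,v)\Big|\le C\|v\|_{L^\infty}\int_\Omega\big(|\nabla v|^2+U'v^2\big).
\]
For small $\epsilon$, this is absorbed by the dissipation in \eqref{dissipation}. \qed

\section{Proof of Theorem \ref{decay}}

Let $v_0=u_0-U$, $v=u^X-U$ and $\E(t)=\int_\Omega\eta(u^X|U)$. By the maximum principle, $\E\asymp\|v\|_{L^2}^2$, with constants depending on a bound for $\|u_0\|_{L^\infty}$.

\subsection{Uniform $L^2$ stability}
Let $\hat u$ be the solution whose initial datum $\hat u_0$ is the projection of $u_0$ onto $[-1,2]$. Then $|\hat u_0-U|\le|v_0|$ and $|u_0-\hat u_0|\le v_0^2$. By Theorem \ref{main}, $\hat u$ satisfies (i) with a constant independent of $u_0$. By $L^1$ contraction, $\|u-\hat u\|_{L^1}\le\|v_0\|_{L^2}^2$.

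Let $d(s)=\operatorname{dist}(s,[-1,2])$. Since $d^2$ is a convex entropy, $\int d(u)^2\le\int d(u_0)^2\le\|v_0\|_{L^2}^2$. From $|u-\hat u|\le3+d(u)$ we get
\[
|u-\hat u|^2\le6|u-\hat u|+d(u)^2 .
\]
Hence $\|u-\hat u\|_{L^2}^2\le7\|v_0\|_{L^2}^2$, which proves (i).

\subsection{Bound on the shift}
In the rest of the proof, constants may depend on bounds for $\|u_0\|_{L^\infty}$ and $\|v_0\|_{L^2}$. For $k\ge0$, put
\[
\epsilon=\|v_0\mathbf 1_{|v_0|\le k}\|_{L^2},\qquad m=\|v_0\mathbf 1_{|v_0|>k}\|_{L^1},
\]
and suppose that $m<\infty$. Now let $\hat u$ be the solution with initial datum $U+v_0\mathbf 1_{|v_0|\le k}$. Let $\hat X$ be its shift, and let $h=X-\hat X$. Then
\begin{equation}\label{decomp}
v=(u-\hat u)^X+\big(\hat u^X-U(\cdot+h)\big)+\big(U(\cdot+h)-U\big).
\end{equation}
The first term has $L^1$ norm at most $m$. The second has $L^2$ norm at most $C\epsilon$, by \eqref{contraction}. The third has $L^1$ norm $|h|$, and its absolute value is at least $\frac12$ on an interval of length $|h|-C$ when $|h|>C$. Integrate \eqref{decomp} over this interval times $\T^{n-1}$. Since $\|v\|_{L^2}\le C$, we get $|h|\le C+2m+C\sqrt{|h|}$, and so
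\begin{equation}\label{hbound}
|h|\le C(1+m).
\end{equation}
If $v_0\in L^1$, we may take $k=0$. Then $\hat u=U$ and $\hat X=0$, so $X$ is bounded.

\subsection{Decay estimate}
By \eqref{decomp} and \eqref{hbound}, $v$ is the sum of a function with $L^1$ norm at most $C(1+m)$ and a function with $L^2$ norm at most $C\epsilon$. For $r\ge1$, let $A_rv$ be the average of $v$ over $[\xi,\xi+r]\times\T^{n-1}$. Then $\|v-A_rv\|_{L^2}\le Cr\|\nabla v\|_{L^2}$. The operator $A_r$ has norm at most $r^{-1/2}$ from $L^1$ to $L^2$, and at most $1$ on $L^2$. Thus
\[
\E\le C_1r^2\|\nabla v\|_{L^2}^2+C\big((1+m)^2r^{-1}+\epsilon^2\big).
\]
By \eqref{dissipation}, $\E'\le-c\|\nabla v\|_{L^2}^2$. Taking $r^2=1+ct/C_1$, we obtain $(r^2\E)'\le C\big((1+m)^2r^{-1}+\epsilon^2\big)$, and therefore
\begin{equation}\label{final}
\E(t)\le C(1+m)^2(1+t)^{-1/2}+C\epsilon^2 .
\end{equation}

For every $k>0$ we have $m\le\|v_0\|_{L^2}^2/k<\infty$. Letting $t\to\infty$ and then $k\to0$ in \eqref{final} gives $\E(t)\to0$. If $v_0\in L^q$ with $1\le q<2$, then $m\le k^{1-q}\|v_0\|_{L^q}^q$ and $\epsilon^2\le k^{2-q}\|v_0\|_{L^q}^q$. For a given $t$, the choice $k=(1+t)^{-1/(2q)}$ gives
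\[
\E(t)\le C(1+t)^{-\left(\frac1q-\frac12\right)} .
\]
Since $|\dot X|\le C\|v\|_{L^2}$, this proves (ii) and (iii). \qed

\end{document}
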